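# The minimax rate of the single-index model in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the minimax risk of the single-index and multi-index models as a function of the sample size, the dimension, the smoothness of the link and the tails of the design. The design only needs a finite moment of some positive order, and the noise a bounded conditional variance. One estimator attains the rate without knowing the design, the smoothness or the number of indices. The logarithmic factor in the cost of the unknown index is necessary, which answers a question of Baraud and Birgé. We find its exact form and the range of dimensions in which it disappears.

## 1. Introduction

A single-index model describes a function of $d$ variables through one direction and one function of a real variable. Stone (1982) asked whether such a function can be estimated at the univariate rate $n^{-2s/(2s+1)}$. Gaïffas and Lecué (2007) showed that it can, adaptively in the index and in a smoothness $s\in[s_{\min},s_{\max}]$. Their theorem is asymptotic with $d$ fixed. It assumes Gaussian noise, and every projection of the design must have a continuous, compactly supported density with zeros of a controlled type. Since the model is meant for large $d$, one would like to know the risk as a function of both $n$ and $d$, without regularity conditions on the design.

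We observe $n$ independent copies $(X_i,Y_i)$ of a pair $(X,Y)\in\mathbb R^d\times\mathbb R$ with
$$E[Y\mid X]=g(X),\qquad |g|\le1,\qquad \operatorname{Var}(Y\mid X)\le\sigma^2, \tag{1.1}$$
where $\sigma\ge1$ is known. Any known bound on $|g|$ reduces to this case by rescaling $Y$. We assume that
$$g(x)=f(\Theta^\top x), \tag{1.2}$$
where $1\le k\le d$ and $\Theta$ is a $d\times k$ matrix of operator norm at most one. The link belongs to $H(s,L)$, the set of functions $f:\mathbb R^k\to[-1,1]$ such that
$$\|D^rf(z)-D^rf(z')\|_{\rm op}\le L|z-z'|^{s-r},\qquad r=\lceil s\rceil-1 .$$
Here $|\cdot|$ is the Euclidean norm. The single-index model is the case $k=1$. Requiring a unit index gives the same class of functions, since the length of the index can be absorbed in $f$.

For fixed $d$ and bounded designs, the univariate rate also follows from general entropy methods (Yang and Barron, 1999). The dependence on $d$ has been studied up to logarithmic factors. Baraud and Birgé (2014) obtain adaptive bounds of order $n^{-2s/(2s+k)}+d\log n/n$ on the cube, and leave open whether the logarithm is necessary (their Section 4.4.1). For a $p$-sparse index, Alquier and Biau (2013) obtain $(\log n/n)^{2s/(2s+1)}+p\log(dn)/n$ over Sobolev balls. Lanteri, Maggioni and Vigogna (2022) and Ma and Cai (2026) analyse plug-in procedures under additional conditions that make the index estimable. Li and Neykov (2026) express minimax rates through local entropy when the $L^2(P_X)$ norm is available to the statistician. A different logarithm, which occurs for pointwise loss in fixed dimension, is studied by Lepski and Serdyukova (2014) and Serdyukova (2026).

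Theorems 1 and 2 below give matching upper and lower bounds for all $n$, $d$ and $s$. For example, let $k=L=\sigma=1$, $s\ge1$ and $n\geq2$, and let the design be an arbitrary law on the unit ball. The minimax risk then has the following order.

| Dimension | Minimax risk |
|---|---|
| $d\le n^{1/(2s+1)}/\log n$ | $n^{-2s/(2s+1)}$ |
| $n^{1/(2s+1)}/\log n\le d\le n^{1/(s+1)}$ | $(d/n)\log(en/d^{s+1})$ |
| $n^{1/(s+1)}\le d\le n^{1/2}$ | $d/n$ |
| $d\ge n^{1/2}$ | $n^{-1/2}$ |

For $s<1$, the last two rows are replaced by the rate $n^{-s/(s+1)}$ for $d\ge n^{1/(s+1)}$. Theorem 3 gives the exact order for each isotropic log-concave design, with or without sparsity. The upper bounds rest on a distribution-free oracle inequality without a $\log n$ factor (Theorem 4).

## 2. Construction of the procedure

Discretizing the index to the accuracy required for $g$ costs too much when $s>1$. We therefore use two copies of the index. A coarse copy, taken from a list, decides in which cell of a partition a point falls. A free copy enters the polynomial fitted on that cell. Once the coarse copy is fixed, the fit is polynomial in all its parameters.

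### 2.1. Polynomial models

A *polynomial model* of dimension $D\ge1$ and degree $r\ge1$ is a family $V=\{F(\cdot,u):u\in\mathbb R^D\}$, where $F$ is Borel and each $F(x,\cdot)$ is a polynomial of degree at most $r$.

For $1\le k\le d$ and integers $b\ge0$, let $W_{k,b,1},W_{k,b,2},\dots$ be $d\times k$ matrices with $N(0,4^{-b}+1/d)$ entries. All entries are independent of each other and of the data. We denote this collection by $\mathbf W$.

Put $Q_j=[-2^j,2^j)^k$ for $j\geq0$, and $Q_{-1}=\emptyset$. Given positive integers $\mathbf K=(K_0,\dots,K_l)$, cut each $Q_j$ into $K_j^k$ equal cubes and intersect them with $Q_j\setminus Q_{j-1}$. This gives a partition $\mathcal A_{\mathbf K}$ of $Q_l$ with at most $|\mathbf K|:=\sum_jK_j^k$ cells. For $z\in Q_l$, let $c(z)$ be the center of the small cube that defines the cell of $z$.

Fix integers $r,a,b\ge0$ and $i\ge1$, and write $W=W_{k,b,i}$ and $x'=2^ax$. The *frozen model* consists of the functions
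$$x\mapsto\sum_{A\in\mathcal A_{\mathbf K}}\phi_A(W^\top x')\,\mathbf 1\{W^\top x'\in A\}, \tag{2.1}$$
where the $\phi_A$ are arbitrary polynomials of degree at most $r$ on $\mathbb R^k$. The *free model* consists of the functions
$$x\mapsto\mathbf 1\{|x'|\le2^b\}\sum_{A\in\mathcal A_{\mathbf K}}\phi_A(U^\top x')\,\mathbf 1\{W^\top x'\in A\}, \tag{2.2}$$
where the matrix $U\in\mathbb R^{d\times k}$ is also arbitrary. Both are polynomial models of degree $r+1$. Their dimensions are at most $\binom{r+k}{k}|\mathbf K|$ and $kd+\binom{r+k}{k}|\mathbf K|$ respectively. Both receive the weight
$$\Delta=\Big(5+k+r+a+b+l+\sum_jK_j\Big)\log2+2\log(i+1). \tag{2.3}$$
Summing geometric series shows that $\sum e^{-\Delta}\le1$ over all these models.

### 2.2. Adaptation by selection

Let $\mathcal V$ be any countable family of polynomial models, with dimensions $D_V$, degrees $r_V$ and weights satisfying $\sum_Ve^{-\Delta_V}\le1$. Set
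$$m=\lceil n/2\rceil,\quad N=2m,\quad \kappa=\frac1{80\sigma^2},\quad\beta=\kappa m,\quad \tau(t)=\max(-1,\min(1,t)).$$
To predict at a point $x$, put $(x_1,\dots,x_N)=(X_1,\dots,X_{N-1},x)$ and $\|v\|_N^2=N^{-1}\sum_{i\le N}v(x_i)^2$.

For each $V$, run through its elements with rational parameters in a fixed order. Keep an element if its $\|\cdot\|_N$-distance to all those already kept exceeds $\eta_V:=(24D_V/\beta)^{1/2}$. The resulting set $S_V$ has finitely many points in each ball, so every element of $V$ lies within $\eta_V$ of one of them.

Let $S$ be the disjoint union of the $S_V$. For $v\in S_V$ and $v'\in S$, define
$$\operatorname{pen}(v)=\beta\|v-\tau v\|_N^2+2D_V\log(300r_V)+\Delta_V,$$
$$\Gamma(v,v')=\sum_{i=1}^m\tau\Big(\kappa\big[(Y_i-\tau v(X_i))^2-(Y_i-\tau v'(X_i))^2\big]\Big),$$
$$\operatorname{crit}(v)=\sup_{v'\in S}\big[\Gamma(v,v')-\operatorname{pen}(v')\big]+\operatorname{pen}(v).$$
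The criterion is finite and nonnegative. Let $\hat v$ be the first element of $S$, in a fixed enumeration of all models and rational parameters, such that $\operatorname{crit}(\hat v)\le\inf\operatorname{crit}+1$. We set
$$\tilde g(x)=\tau\hat v(x). \tag{2.4}$$
Every step involves countably many operations, so $\tilde g$ is measurable.

Finally, let $\tilde g_{\mathbf W}$ be the estimator (2.4) for the models of Section 2.1, and define
$$\hat g(x)=E_{\mathbf W}\,\tilde g_{\mathbf W}(x). \tag{2.5}$$
This estimator depends only on the data and on $\sigma$.

**Remark 1.** Selection among nets by pairwise comparisons follows Birgé (2006), and the truncated min-max criterion follows Audibert and Catoni (2011). Treating the query point as part of the design is a device of Forster and Warmuth (2002), related to the exchangeable priors of Catoni (2007). The analysis of the list $\mathbf W$ is a version of the Gaussian shift proof of the dual Sudakov inequality (Ledoux and Talagrand, 1991, Section 3.3).

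## 3. Main results

We write $\|\cdot\|$ for the norm of $L^2(P_X)$. For $q>0$, let $\mathcal P(q,\rho,R)$ be the set of designs such that
$$\sup_{|v|=1}E|v^\top X|^q\le\rho^q,\qquad E|X|^q\le R^q.$$
We take $L\ge1$ and $1\le\rho\le R\le\rho\sqrt d$. The ratio $R^2/\rho^2\in[1,d]$ acts as an effective dimension. Every law with a finite $q$-th moment belongs to such a class.

### 3.1. Upper and lower bounds

Put
$$\nu=n/\sigma^2,\quad\lambda=L^{1/s}\rho,\quad\Lambda=L^{2/s}R^2,\quad s_0=\min(s,q/2),\quad s_1=\min(s_0,1).$$
The cost of the link is
$$\psi_{\rm link}=\begin{cases}(\lambda^k/\nu)^{2s_0/(2s_0+k)},&q\ne2s,\\[2pt] \big((\lambda^k/\nu)\log(e+\nu/\lambda^k)\big)^{2s/(2s+k)},&q=2s,\end{cases}$$
and the cost of the index is
$$\psi_{\rm ind}=\min\Big\{\frac d\nu\log\Big(e+\frac{\Lambda^{s_0}\nu}{d^{s_0+1}}\Big),\ \Big(\frac\Lambda\nu\Big)^{s_1/(s_1+1)}\Big\}.$$
Let $\psi=\min(1,\psi_{\rm link}+\psi_{\rm ind})$. Throughout, $c$ and $C$ are positive constants that depend at most on $s$, $k$ and $q$.

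**Theorem 1.** *For all $n\ge1$, $d\ge k\geq1$ and $s,q>0$, and every law satisfying (1.1) and (1.2) with $f\in H(s,L)$ and $P_X\in\mathcal P(q,\rho,R)$, the estimator (2.5) satisfies*
$$E\|\hat g-g\|^2\le C\psi .$$

For a design $P_X$, let $\mathcal R(P_X)=\inf_{\check g}\sup_{f,\Theta}E\|\check g-g\|^2$ be the minimax risk when $P_X$ is known, $f\in H(s,L)$, and the noise is $N(0,\sigma^2)$ and independent of $X$.

**Theorem 2.** *For the same range of parameters,*
$$\sup_{P_X\in\mathcal P(q,\rho,R)}\mathcal R(P_X)\ge c\,\psi .$$
*When $q>2s$, the supremum may be restricted to designs with $|X|\le R$ almost surely.*

Thus $\psi$ is the minimax rate, and adaptation to $P_X$, $s$, $L$ and $k$ costs only a constant factor. The table in the introduction is the case $\rho=R=1$ and $q>2s$.

With $d$ fixed and $k=1$, Theorem 1 gives the rate of Gaïffas and Lecué for every $s>0$, as soon as $E|X|^q<\infty$ for some $q>2s$. Theorem 2 shows that $q=2s$ is not enough. The role of the threshold $2s$ in regression without an index goes back to Kohler, Krzyżak and Walk (2009).

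### 3.2. Log-concave designs and sparse indices

A design is isotropic if it is centered and has identity covariance. Gaussian vectors and uniform laws on convex bodies, once standardized, are isotropic and log-concave. For such designs the rate can be identified for each design separately.

**Theorem 3.** *Let $P_X$ be isotropic and log-concave, let $k\le p\le d$, and suppose that $\Theta$ has at most $p$ nonzero rows. Up to factors depending only on $s$ and $k$, the minimax risk under $N(0,\sigma^2)$ noise equals*
$$\min\Big\{1,\ \Big(\frac{L^{k/s}}\nu\Big)^{2s/(2s+k)}+\frac p\nu\Big[\log\frac{ed}p+\log\Big(e+\frac{L^2\nu}p\Big)\Big]\Big\}.$$
*The upper bound holds under (1.1) alone, for an estimator that depends only on the data and on $\sigma$.*

Take $p=d\le n$ and $k=1$, with $L$ and $\sigma$ fixed. The index then costs $(d/n)\log(en/d)$, and the univariate rate survives exactly when $d=O(n^{1/(2s+1)}/\log n)$.

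**Remark 2 (the question of Baraud and Birgé).** Their model has a design on $[-1,1]^d$ and indices of $\ell_1$-norm at most one. Let $X$ be uniform on the cube and $k=L=\sigma=1$. If $|\theta|\le1$, then $\theta/\sqrt d$ is such an index. Apply Lemma 2 below to $X/\sqrt d$, with $p=d$ and $\gamma=(3d)^{-1/2}$. It shows that the risk is at least $c(d/n)\log(e+n/d^{s+1})$ whenever $d^{s+1}\le n$. For $d\asymp n^\alpha$ with $1/(2s+1)\le\alpha<1/(s+1)$, this is of order $d\log n/n$ and dominates the link term. Their logarithm therefore cannot be removed.

### 3.3. Oracle inequality

The next result uses no index structure and no condition on the design.

**Theorem 4.** *Under (1.1), the estimator (2.4) satisfies, with an absolute constant $C_0$,*
$$E\|\tilde g-g\|^2\le\inf_{V\in\mathcal V}\Big\{48\inf_{v\in V}\|v-g\|^2+C_0\,\sigma^2\,\frac{D_V\log(er_V)+\Delta_V}n\Big\}.$$

For a single linear model, bounds of this type are known; see Mourtada, Vaškevičius and Zhivotovskiy (2021). The extension to polynomial models uses a packing bound that does not involve the number of design points (Lemma 4). Related covering bounds, which depend on the ambient dimension, are given by Zhang and Kileel (2023).

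**Remark 3.** The estimator is a statistical benchmark, and we make no claim about its computational cost. For a fixed Gaussian noise level below one, the bounds still match up to a factor depending on that level. We do not determine this dependence as the noise vanishes.

## 4. Proofs

### Proof of Theorem 1

The loss is at most $4$, so we may assume that $\psi<1$. In particular $\nu>\lambda^k$.

*Step 1: scaling.* Take $r=\lceil s\rceil-1$ and $a$ such that $L^{1/s}\le2^a<2L^{1/s}$. We now write $X$ for $2^aX$ and $f$ for $f(2^{-a}\,\cdot)$. Then $f\in H(s,1)$ and $P_X\in\mathcal P(q,2\lambda,2\sqrt\Lambda)$. The Taylor polynomial $f_w$ of degree $r$ at $w$ satisfies
$$|f(z)-f_w(z)|\le|z-w|^s. \tag{4.1}$$
In particular $|f_w|\le2$ on the unit ball around $w$. When $s>1$, equivalence of norms on polynomials gives $|\nabla f(w)|\le C$. Since $f$ is bounded, in all cases
$$|f(z)-f(z')|\le C|z-z'|^{s_1}. \tag{4.2}$$

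Fix $h\in(0,1]$, and choose $\epsilon=2^{-b}$ with $h/(2\sqrt\Lambda)<\epsilon\le h/\sqrt\Lambda$. Put
$$\mathcal E(h)=d\log\Big(1+\frac\Lambda{dh^2}\Big).$$
Then $\mathcal E(h)\ge\log(1+\Lambda/h^2)\ge c(1+a+b)$.

*Step 2: the coarse index.* Let $B$ be the set of matrices $W$ such that
$$E|(W-\Theta)^\top X|^q\le C_1h^q,\qquad E\big[|(W-\Theta)^\top X|^{2s}\mathbf 1\{\epsilon|X|\le1\}\big]\le C_1h^{2s_0}. \tag{4.3}$$
Let $\pi_\Theta$ be the law of $\Theta+\epsilon G$, where $G$ has independent standard normal entries. We have $G^\top x\sim N(0,|x|^2I_k)$. Hence the $\pi_\Theta$-averages of the two left-hand sides in (4.3) are at most
$$CE(\epsilon|X|)^q\le Ch^q\quad\text{and}\quad CE\min(1,\epsilon|X|)^{2s}\le CE(\epsilon|X|)^{2s_0}\le Ch^{2s_0}.$$
By Markov's inequality, $\pi_\Theta(B)\ge1/2$ for $C_1$ large enough.

Let $\pi$ be the law of $W_{k,b,1}$. Since $\|\Theta\|_F^2\le k$, the formula for the Kullback–Leibler divergence between Gaussian laws gives
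$$\mathrm{KL}(\pi_\Theta,\pi)\le\frac{kd}2\log\Big(1+\frac1{d\epsilon^2}\Big)\le2k\,\mathcal E(h).$$
By data processing, $\mathrm{KL}(\pi_\Theta,\pi)\ge\pi_\Theta(B)\log(1/\pi(B))-\log2$. The first index $I$ with $W_{k,b,I}\in B$ is geometric with mean $1/\pi(B)$, so
$$E_{\mathbf W}\log(I+1)\le\log(2/\pi(B))\le C\mathcal E(h). \tag{4.4}$$
Fix $\mathbf W$, and put $W=W_{k,b,I}$ and $Z=W^\top X$. By (4.3), $E|Z|^q\le C\lambda^q$.

*Step 3: approximation.* The partition is provided by the following lemma.

**Lemma 1.** *If $E|Z|^q\le C\lambda^q$ and $\nu\ge\lambda^k\geq 1$, there is $\mathbf K=(K_0,\dots,K_l)$ such that*
$$E\big[|Z-c(Z)|^{2s}\mathbf 1\{Z\in Q_l\}\big]+P(Z\notin Q_l)+|\mathbf K|/\nu\le C\psi_{\rm link}.$$

On each cell $A$, let $\phi_A$ be the Taylor polynomial of $f$ at the corresponding center. For the frozen function $v$ in (2.1), write $g(X)-v(X)=[f(\Theta^\top X)-f(Z)]+[f(Z)-v(X)]$. By (4.1)–(4.3), Lemma 1 and the inequality $2s_1\le q$,
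$$\|g-v\|^2\le C(h^{2s_1}+\psi_{\rm link}).$$

For the free function $v$ in (2.2), take $U=\Theta$. On the event $\{\epsilon|X|\le1,\ Z\in Q_l\}$, (4.1) gives
$$|g(X)-v(X)|\le|\Theta^\top X-c(Z)|^s\le C\big(|(\Theta-W)^\top X|^s+|Z-c(Z)|^s\big).$$
Outside this event $v(X)=0$. Moreover $P(\epsilon|X|>1)\le Ch^{2s_0}$ by Markov's inequality. Therefore
$$\|g-v\|^2\le C(h^{2s_0}+\psi_{\rm link}).$$

*Step 4: conclusion.* Both models have weight at most $C(\mathcal E(h)+|\mathbf K|)+2\log(I+1)$. Apply Theorem 4 conditionally on $\mathbf W$, and average over $\mathbf W$ using (4.4) and Jensen's inequality. For every $h\in(0,1]$, we obtain
$$E\|\hat g-g\|^2\le C\psi_{\rm link}+C\min\Big\{h^{2s_0}+\frac{d+\mathcal E(h)}\nu,\ h^{2s_1}+\frac{\mathcal E(h)}\nu\Big\}.$$

If $\psi_{\rm ind}$ equals the first term of its definition, then $d<\nu$ and we take $h=(d/\nu)^{1/(2s_0)}$. With $u=\Lambda^{s_0}\nu/d^{s_0+1}$, this gives $\mathcal E(h)=d\log(1+u^{1/s_0})\le Cd\log(e+u)$.

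Otherwise $\Lambda<\nu$ and we take $h=(\Lambda/\nu)^{1/(2s_1+2)}$. Then $\mathcal E(h)/\nu\le\Lambda/(\nu h^2)=h^{2s_1}=\psi_{\rm ind}$. In both cases the minimum is at most $C\psi_{\rm ind}$. $\square$

### Proof of Theorem 2

Replacing $X$ by $L^{1/s}X$, we may assume that $L=1$ and that the design class is $\mathcal P(q,\lambda,\sqrt\Lambda)$. It suffices to prove the lower bounds $c\min(1,\psi_{\rm ind})$ and $c\min(1,\psi_{\rm link})$ separately.

**Lemma 2.** *Let $L=1$, $1\le p\le d$ and $\gamma>0$, and let $Z$ be isotropic and log-concave in $\mathbb R^p$. For $T\ge1$, let $P^T$ be a design under which the first $p$ coordinates of $X$ have the law of $T\gamma Z$ with probability $T^{-q}$, and vanish otherwise. Put*
$$\Phi(t)=\min\Big\{1,\ \gamma^{2\min(t,1)},\ \frac p\nu\log\Big(e+\frac{\gamma^{2t}\nu}p\Big)\Big\}.$$
*Then $\mathcal R(P^1)\ge c\,\Phi(s)$. If $q<2s$, then also $\sup_T\mathcal R(P^T)\ge c\,\Phi(q/2)$. Both bounds use only indices supported on the first $p$ coordinates.*

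**Lemma 3.** *Let $L=1$, and let $C_1,\dots,C_l\subset\mathbb R^k$ be cubes with disjoint interiors and side lengths $\gamma_j$. Suppose that the first $k$ coordinates of $X$ have, on $C_j$, a density between $cP_j\gamma_j^{-k}$ and $CP_j\gamma_j^{-k}$, where $P_j\gamma_j^{2s}=A$ does not depend on $j$. For every integer $K\ge\max(16,\gamma_1,\dots,\gamma_l)$,*
$$\mathcal R(P_X)\ge c\,l\,\min\{AK^{-2s},\,K^k/\nu\}.$$

*The index term.* In Lemma 2, let $Z$ be uniform on $[-\sqrt3,\sqrt3]^p$, let the other coordinates vanish, and take $\gamma=c_1\min(\lambda,\sqrt{\Lambda/p})$. The $q$-th moments under $P^T$ do not depend on $T$. By fact (L) of the Appendix and $|Z|\le\sqrt{3p}$, all these designs are admissible for $c_1$ small enough, and $|X|\le\sqrt\Lambda$ when $T=1$. We obtain the lower bound $c\,\Phi(s_0)$, in which $\gamma^{2s_1}\ge c\min\{1,(\Lambda/p)^{s_1}\}$.

Put $p_*=(\Lambda^{s_1}\nu)^{1/(s_1+1)}$, so that
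$$(\Lambda/p_*)^{s_1}=p_*/\nu=(\Lambda/\nu)^{s_1/(s_1+1)}=:\varphi .$$
If $d\le p_*$, take $p=d$. Then $\gamma^2=c_1^2\Lambda/d$ and $(\Lambda/d)^{s_1}\ge\varphi$, so $\Phi(s_0)\ge c\min(1,\psi_{\rm ind})$. If $d>p_*$, take $p=\lceil p_*\rceil\le\max(1,2p_*)$. Then $\Phi(s_0)\ge c\min(1,\varphi)\ge c\min(1,\psi_{\rm ind})$.

*The link term.* Let $y=\max(1,\nu/\lambda^k)$. Choose $l$, $T_j$ and $K$ as follows.

- If $q>2s$, take $l=1$, $T_1=1$ and $K=\lceil16\lambda y^{1/(2s+k)}\rceil$.
- If $q<2s$, take $l=1$, $T_1=y^{1/(q+k)}$ and $K=\lceil16\lambda T_1\rceil$.
- If $q=2s$, let $l$ be the largest integer with $l\,2^{(l-1)(2s+k)}\le y$. Then $l\ge c\log(e+y)$. Take $T_j=2^{j-1}$ and $K=\lceil16\lambda(y/l)^{1/(2s+k)}\rceil$.

Put $\gamma_j=\lambda T_j/(2\sqrt k)$, $C_j=[\gamma_j,2\gamma_j]^k$ and $P_j=T_j^{-q}/l$. Let $X$ be uniform on $C_j\times\{0\}$ with probability $P_j$, and put the remaining mass at the origin. Then $E|X|^q\le\lambda^q$, and $|X|\le\lambda$ in the first case.

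The hypotheses of Lemma 3 hold in each case. Since $\nu\le\lambda^ky$, the lemma gives, respectively,
$$c\,y^{-2s/(2s+k)},\qquad c\,y^{-q/(q+k)},\qquad c\,(l/y)^{2s/(2s+k)}.$$
Each of these is at least $c\min(1,\psi_{\rm link})$. $\square$

### Proof of Theorem 3

*Upper bound.* For each nonempty $J\subset\{1,\dots,d\}$, build the models of Section 2.1 on the coordinates in $J$, and add $2|J|\log(ed/|J|)$ to their weights. Since $\binom dj\le(ed/j)^j$, the union of these families still satisfies $\sum e^{-\Delta}\le1$. Define the estimator by (2.4) and (2.5) for this union.

Let $J$ have size $p$ and contain the nonzero rows of $\Theta$, and put $q=2s+2$. By fact (L) and Minkowski's inequality, the law of $(X^{(j)})_{j\in J}$ belongs to $\mathcal P(q,\rho,\rho\sqrt p)$ for some $\rho\geq1$ depending only on $s$. The proof of Theorem 1 applies with $p$ in place of $d$, at the extra cost $Cp\log(ed/p)/\nu$. Since $\Lambda^s\nu/p^{s+1}=\rho^{2s}L^2\nu/p$, this is the stated bound.

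*Lower bound.* Rescale so that the link lies in $H(s,1)$ and the design is $\gamma X$, where $\gamma=L^{1/s}\ge1$. By fact (L), Lemma 3 applies with $l=1$, $P_1=1$ and a cube of side $c\gamma$ centered at the origin. The choice $K=\lceil16\gamma\max(1,\nu/\gamma^k)^{1/(2s+k)}\rceil$ gives the link term. Lemma 2 gives $c\min\{1,(p/\nu)\log(e+L^2\nu/p)\}$.

The remaining term $p\log(ed/p)/\nu$ is dominated by the previous one unless $d\ge e^6p$. In that case, fact (V) provides $M\ge4$ subsets $J$ of size $p$, with symmetric differences of size at least $p/2$ and $\log M\ge cp\log(ed/p)$. The vectors $p^{-1/2}\mathbf 1_J$ satisfy (5.1) below with $\delta=1/2$. Inequality (5.2), applied in $\mathbb R^d$ with $T=1$, gives $c\min(1,\log M/\nu)$. $\square$

### Proof of Theorem 4

**Lemma 4.** *Let $F:\mathbb R^D\to\mathbb R^N$ be a polynomial map of degree at most $r$, and let $j\ge1$ and $\eta>0$. An $\eta$-separated subset of $F(\mathbb R^D)$ contained in a Euclidean ball of radius $j\eta$ has at most $(205rj)^{2D}$ points.*

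We may take the query point to be an independent copy of $X$, which we call $X_N$. The function $\hat v$ is unchanged by permutations of $X_{m+1},\dots,X_N$. Hence
$$E\|\tilde g-g\|^2=E\,\frac1m\sum_{i=m+1}^N(\tau\hat v-g)^2(X_i)\le2E\|\tau\hat v-g\|_N^2. \tag{4.5}$$

Let $\mathcal F$ be generated by the unordered pairs $\{X_i,X_{m+i}\}$, $1\le i\le m$. The sets $S_V$ and the penalties are $\mathcal F$-measurable. Given $\mathcal F$, the observations $(X_i,Y_i)$, $i\le m$, are independent. Each $X_i$ is uniform on its pair, and the law of $Y_i$ given $X_i$ is unchanged.

Let $t,t'$ be functions bounded by one, and put $\xi=(Y-t(X))^2-(Y-t'(X))^2$, $w=(t-g)^2$ and $w'=(t'-g)^2$. Then $E[\xi\mid X]=(w-w')(X)$ and
$$E[\xi^2\mid X]\le(4\sigma^2+16)(t-t')^2(X)\le40\sigma^2(w+w')(X).$$
Since $e^{\tau(z)}\le1+z+z^2$ for all real $z$,
$$E[e^{\tau(\kappa\xi)}\mid X]\le1+\tfrac32\kappa w(X)-\tfrac12\kappa w'(X).$$
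Averaging over each pair and multiplying, we obtain for $v,v'\in S$
$$E[e^{\Gamma(v,v')}\mid\mathcal F]\le\exp\big(\tfrac32\beta\|\tau v-g\|_N^2-\tfrac12\beta\|\tau v'-g\|_N^2\big). \tag{4.6}$$

Fix a model $V_0$ and $v_0\in V_0$. Let $v_*$ be the first element of $S_{V_0}$ within $\eta_{V_0}$ of $v_0$, and define
$$\zeta=\sup_{v\in S}\Big[\Gamma(v_*,v)-\tfrac32\beta\|\tau v_*-g\|_N^2+\tfrac14\beta\|\tau v-g\|_N^2-\operatorname{pen}(v)\Big].$$
Because $|g|\le1$, we have pointwise
$$\tfrac12(v-g)^2\le(\tau v-g)^2+(v-\tau v)^2\le(v-g)^2. \tag{4.7}$$
Bounding the supremum by a sum and using (4.6) and (4.7), we get
$$E[e^\zeta\mid\mathcal F]\le\sum_Ve^{-\Delta_V}(300r_V)^{-2D_V}\sum_{v\in S_V}e^{-\beta\|v-g\|_N^2/8}.$$
Split the inner sum according to $(j-1)\eta_V\le\|v-g\|_N<j\eta_V$. By Lemma 4 and $j\le e^{j-1}$, it is at most
$$\sum_{j\ge1}(205r_Vj)^{2D_V}e^{-3D_V(j-1)^2}\le2(205r_V)^{2D_V}\le(300r_V)^{2D_V}.$$
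Thus $E[e^\zeta\mid\mathcal F]\le1$, and $E[\zeta\mid\mathcal F]\le0$.

The definition of $\zeta$ gives
$$\operatorname{crit}(v_*)\le\zeta+\tfrac32\beta\|\tau v_*-g\|_N^2+\operatorname{pen}(v_*).$$
Since $\Gamma$ is antisymmetric, it also gives
$$\begin{aligned}\operatorname{crit}(\hat v)&\ge-\Gamma(v_*,\hat v)-\operatorname{pen}(v_*)+\operatorname{pen}(\hat v)\\&\ge\tfrac14\beta\|\tau\hat v-g\|_N^2-\zeta-\tfrac32\beta\|\tau v_*-g\|_N^2-\operatorname{pen}(v_*).\end{aligned}$$
Combining these with $\operatorname{crit}(\hat v)\le\operatorname{crit}(v_*)+1$ and (4.7), we find
$$\tfrac14\beta\|\tau\hat v-g\|_N^2\le2\zeta+3\beta\|v_*-g\|_N^2+4D_{V_0}\log(300r_{V_0})+2\Delta_{V_0}+1.$$
Finally, $\|v_*-g\|_N^2\le2\|v_0-g\|_N^2+48D_{V_0}/\beta$ and $E\|v_0-g\|_N^2=\|v_0-g\|^2$. The theorem follows from (4.5) and $\beta\ge n/(160\sigma^2)$. $\square$

## 5. Proof of the lemmas

### Proof of Lemma 1

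Let $T=(\nu/\lambda^k)^{1/(q+k)}\geq1$, and choose $l$ with $\lambda T\le2^l<2\lambda T$. Markov's inequality gives $P(Z\notin Q_l)\le CT^{-q}$. Also $(l+1)/\nu\le C(\lambda T)^k/\nu=CT^{-q}$, and $T^{-q}\le\psi_{\rm link}$.

Put $P_j=P(Z\in Q_j\setminus Q_{j-1})$, $\alpha=k/(2s+k)$ and
$$K_j=\max\big\{1,\lceil(\nu P_j2^{2sj})^{1/(2s+k)}\rceil\big\}.$$
On $Q_j\setminus Q_{j-1}$ we have $|z-c(z)|\le\sqrt k\,2^j/K_j$. It remains to bound
$$\sum_{j\le l}\Big[P_j\Big(\frac{2^j}{K_j}\Big)^{2s}+\frac{K_j^k}\nu\Big]\le C\nu^{\alpha-1}\sum_{j\le l}(P_j2^{2sj})^\alpha+C\,\frac{l+1}\nu .$$

With $w_j=\max(1,2^j/\lambda)^q$, the moment assumption gives $\sum_jP_jw_j\le C$. By Hölder's inequality, the first term on the right is at most $C(\Sigma/\nu)^{2s/(2s+k)}$, where
$$\Sigma=\sum_{j\le l}2^{jk}w_j^{-k/(2s)}\le C\lambda^k\times\begin{cases}1,&q>2s,\\ \log(eT),&q=2s,\\ T^{k(1-q/(2s))},&q<2s.\end{cases}$$
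In each case $(\Sigma/\nu)^{2s/(2s+k)}\le C\psi_{\rm link}$. $\square$

### Proof of Lemma 2

We identify $X$ with its first $p$ coordinates. The links will depend only on their first argument, and the other columns of $\Theta$ will be zero. Periodic links, used below, also serve as computationally hard instances in Song, Zadik and Bruna (2021).

*Oscillating links.* Consider $M\ge4$ vectors in the unit ball of $\mathbb R^p$ such that
$$|\theta-\theta'|\ge\delta\ \text{ for }\theta\ne\theta',\qquad|\theta+\theta'|\ge\delta\ \text{ for all }\theta,\theta'. \tag{5.1}$$
Let $\omega=12/(T\gamma\delta)$ and $g_\theta(x)=\alpha\cos(\omega\theta^\top x)$. The link belongs to $H(s,1)$ if $0<\alpha\le\min(1,\omega^{-s}/2)$.

By fact (L), a unit projection of $Z$ has a unimodal density bounded by one. Its total variation is thus at most two, and integration by parts gives $|E\cos(v^\top Z)|\le2/|v|$. Now use the identity
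$$(\cos A-\cos B)^2=1+\tfrac12\cos2A+\tfrac12\cos2B-\cos(A-B)-\cos(A+B)$$
with $A=12\theta^\top Z/\delta$ and $B=12\theta'^\top Z/\delta$. By (5.1), each cosine on the right has expectation at most $1/6$ in absolute value. All the $g_\theta$ agree at the origin, so
$$\tfrac12\alpha^2T^{-q}\le\|g_\theta-g_{\theta'}\|^2\le4\alpha^2T^{-q}.$$
Fact (F), with $\alpha^2=c\min\{1,(T\gamma\delta)^{2s},T^q\log M/\nu\}$, gives
$$\mathcal R(P^T)\ge c\min\{T^{-q},\ T^{-q}(T\gamma\delta)^{2s},\ \log M/\nu\}. \tag{5.2}$$

For $\delta\le1/16$, take a maximal $\delta$-separated subset of the ball with center $\frac34e_1$ and radius $\frac14$. It satisfies (5.1), and a comparison of volumes gives $M\ge(4\delta)^{-p}\ge\max(4,\delta^{-p/2})$.

For the first assertion of the lemma, take $T=1$ and $t=s$. For the second, take $T=\max\{1,1/(\gamma\delta)\}$ and $t=q/2$. In both cases (5.2) gives the lower bound
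$$c\min\{1,\ (\gamma\delta)^{2t},\ (p/\nu)\log(1/\delta)\}.$$
Put $u=\gamma^{2t}\nu/p$ and $\delta=(1+u)^{-1/(4t)}/16$. Then
$$(\gamma\delta)^{2t}=16^{-2t}\,\frac p\nu\,\frac u{\sqrt{1+u}},\qquad\log(1/\delta)\ge c\log(e+u).$$
If $u\ge1$, the lower bound is at least $c\min\{1,(p/\nu)\log(e+u)\}$. If $u<1$, it is at least $c\min(1,\gamma^{2t})$. This proves the lemma except when $u<1$ and $t>1$.

*Nearly linear links.* In the remaining case it suffices to show that $\mathcal R(P^1)\ge c\min(1,\gamma^2,p/\nu)$. Choose $\varrho\le1$ by $\gamma\varrho=c_2\min(1,\gamma,\sqrt{p/\nu})$, with $c_2$ small. Take at least $4^p$ vectors $\theta$, separated by $\varrho/4$, in the centered ball of radius $\varrho$. Put $g_\theta(x)=\frac12\sin(\theta^\top x)$; this link belongs to $H(s,1)$.

The inequality $|\sin z-z|\le z^2/2$ and the fourth moment bound in fact (L) give
$$\|\sin(\theta^\top\cdot)-\theta^\top\cdot\|\le C(\gamma\varrho)^2\le\gamma\varrho/16.$$
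By isotropy, the distances $\|g_\theta-g_{\theta'}\|$ therefore lie in $[\gamma\varrho/16,\gamma\varrho]$. Fact (F) concludes the proof. $\square$

### Proof of Lemma 3

Fix a nonzero smooth function $\phi$ with compact support in $(0,1)^k$, and let $t\in(0,1]$. Cut each $C_j$ into $K^k$ cubes of side $w_j=\gamma_j/K\le1$. On the small cube with lowest corner $z_0$, place the bump $c_3\,t\,w_j^s\,\phi((z-z_0)/w_j)$.

The bumps have disjoint supports, and all their derivatives vanish on the boundaries of the small cubes. For $c_3$ small enough, the sum of any subfamily therefore belongs to $H(s,1)$. Compose these sums with the projection on the first $k$ coordinates. Each bump then has squared $L^2(P_X)$ norm of order $t^2AK^{-2s-k}$.

By fact (V), there are $M\ge2^{lK^k/8}\ge4$ such sums whose pairwise squared distances are of order $l\,t^2AK^{-2s}$. Fact (F) applies with $t^2AK^{-2s}=c\min\{AK^{-2s},K^k/\nu\}$. $\square$

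### Proof of Lemma 4

We adapt the random extraction argument of Dudley (1978). Let $z_1,\dots,z_M$ be separated points as in the statement, and let $y$ be the center of the ball. We may assume that $\log M>D$.

Lift $z_i$ to $\bar z_i=(z_i-y,\,j\eta)\in\mathbb R^{N+1}$. Each lift has squared norm at most $2j^2\eta^2$, and two distinct lifts span a parallelogram of area at least $j\eta^2$. The sine of their angle is thus at least $1/(2j)$. A hyperplane through the origin with a standard Gaussian normal separates them with probability at least $1/(2\pi j)$.

Take $J=\lceil4\pi j\log M\rceil$ independent such hyperplanes, and note that $D\le J\le6\pi j\log M$. By a union bound, with positive probability they strictly separate every pair and contain none of the lifts. If $G_1,\dots,G_J$ are their normals, the polynomials
$$u\mapsto\langle G_i,(F(u)-y,\,j\eta)\rangle,\qquad1\le i\le J,$$
take at least $M$ distinct strict sign patterns.

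Put $x=(\log M)/D$. Fact (W) gives $e^x\le24\pi e\,rjx\le205\,rj\,e^{x/2}$. Hence $M=e^{Dx}\le(205rj)^{2D}$. $\square$

## Appendix: Some classical tools

**(F) Fano's inequality** (Tsybakov, 2009, Chapter 2). Under $N(0,\sigma^2)$ noise, the Kullback–Leibler divergence between the samples generated by $g$ and $g'$ is $\nu\|g-g'\|^2/2$. Suppose that a class contains $M\ge4$ functions whose pairwise squared distances lie between $\varepsilon^2$ and $\log M/(2\nu)$. Then its minimax risk is at least $\varepsilon^2/16$.

**(V) Varshamov–Gilbert bounds.** For $J\ge8$, the set $\{0,1\}^J$ contains at least $2^{J/8}$ points at pairwise Hamming distance at least $J/8$ (Tsybakov, 2009, Lemma 2.9). For $p\le d/4$, there are $M$ subsets of $\{1,\dots,d\}$ of size $p$, with symmetric differences of size greater than $p/2$ and $\log M\ge0.233\,p\log(d/p)$ (Massart, 2007, Lemma 4.10).

**(L) Log-concave laws** (Lovász and Vempala, 2007, Section 5). Orthogonal projections of an isotropic log-concave law are isotropic and log-concave. In dimension one, the density is at most one and the $q$-th absolute moment is bounded in terms of $q$ only. In dimension $k$, the density is bounded above everywhere, and bounded below on the centered ball of radius $1/9$, by positive constants depending only on $k$.

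**(W) Warren's theorem** (Warren, 1968, Theorem 3). If $J\ge D$, then $J$ real polynomials of degree at most $r$ in $D$ variables take at most $(4erJ/D)^D$ sign patterns in $\{-1,1\}^J$.
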